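\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\im}{Im}


\begin{document}

\title[A Short Proof of the Dichotomy for emNLS]{A Short Proof of the Dichotomy for the\\ Electromagnetic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czubak, Miller and Roudenko proved a dichotomy between global existence and blow-up below the ground state for the focusing magnetic nonlinear Schr\"odinger equation in dimensions $n\ge3$. We give a short proof, which also allows a trapping component at least twice as large.
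\end{abstract}

\maketitle

\section{Introduction}

This article concerns global existence and finite time blow-up for the focusing electromagnetic nonlinear Schr\"odinger equation (emNLS). The model for such results is the equation without potentials,
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad (x,t)\in\R^n\times\R .
\end{equation}
Writing $\norm{\cdot}_q$ for the norm of $L^q(\R^n)$, its flow preserves $\norm{u}_2$ and the energy
\[
E[u]=\frac12\norm{\nabla u}_2^2-\frac1{p+1}\norm{u}_{p+1}^{p+1}.
\]
Throughout, we assume that $n\ge3$ and that the critical exponent $s_c=\frac n2-\frac2{p-1}$ lies in $(0,1)$, and we put $\sigma=(1-s_c)/s_c$.

For $\omega>0$, let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+\omega Q=Q^p$. The scale invariant numbers $E[Q]\norm{Q}_2^{2\sigma}$ and $\norm{\nabla Q}_2\norm{Q}_2^{\sigma}$ do not depend on $\omega$, and they are the thresholds in the following theorem of Holmer and Roudenko.

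\begin{thm}[\cite{HR07}]\label{standard}
Let $u$ solve \eqref{NLS} with data $u_0\in H^1(\R^n)$ such that $E[u_0]\norm{u_0}_2^{2\sigma}<E[Q]\norm{Q}_2^{2\sigma}$.
\begin{itemize}
\item If $\norm{\nabla u_0}_2\norm{u_0}_2^{\sigma}<\norm{\nabla Q}_2\norm{Q}_2^{\sigma}$, then $u$ is global.
\item If $\norm{\nabla u_0}_2\norm{u_0}_2^{\sigma}>\norm{\nabla Q}_2\norm{Q}_2^{\sigma}$ and $|x|u_0\in L^2$, then $u$ blows up in finite time.
\end{itemize}
\end{thm}

Blow-up in a constant magnetic field was studied by Gon\c{c}alves Ribeiro \cite{GR}, Kieffer and Loss \cite{KL}, and Dinh \cite{Dinh}. Garcia \cite{Garcia} also treated fields whose trapping component $B_\tau$, defined below, vanishes. Czubak, Miller and Roudenko \cite{CMR} (see also \cite{Miller}) extended Theorem \ref{standard}, with the same thresholds, to fields with a small trapping component.

The difficulty in their theorem is the term that $B_\tau$ contributes to the virial identity. Hardy's inequality bounds it by a multiple of the kinetic energy. To reach the threshold, they bound it by a multiple of the \emph{excess} of the kinetic energy over that of the ground state \cite[Lemma 3.5]{CMR}. This rests on four other lemmas: a remainder identity for Kato's inequality, a ``double cut'' lemma locating $\norm{\nabla|u|}_2$, a ground state proximity bound proved in three cases, and a lemma on inverse functions \cite[Lemmas 3.1--3.4]{CMR}.

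Our aim is to prove the bound by the excess directly, with none of these four lemmas. The magnetic Gagliardo--Nirenberg inequality holds with the same constant for every potential, and not only for the potential $A$ in the equation. If the trapping term were too large, then adding an explicit multiple of $|x|B_\tau$ to $A$ would lower the kinetic energy enough to violate that inequality.

This device is a magnetic version of an idea of Banica \cite[Lemma 2.1]{Banica}, who applied the sharp Gagliardo--Nirenberg inequality to $e^{is\phi}u$. Duyckaerts and Roudenko \cite[Lemma 2.1]{DR} used her idea for $s_c>0$, and Dinh \cite{Dinh} used it for constant fields. A phase changes the potential by a gradient, while the diamagnetic inequality allows a change by a general real vector field. The other steps, namely the continuity argument and the use of the virial identity, are as in \cite{HR07,CMR}.

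\subsection{Main Results}
Let $A\in L^2_{\loc}(\R^n;\R^n)$ and $A_0:\R^n\to\R$ be the magnetic and electric potentials. With $\nabla_A=\nabla+iA$ and $\Delta_A=\nabla_A\cdot\nabla_A$, the equation is
\begin{equation}\label{emNLS}
i\partial_tu+\Delta_Au-A_0u=-|u|^{p-1}u,\qquad u(0)=u_0\in H^1_A,
\end{equation}
where $H^1_A=\{f\in L^2:\nabla_Af\in L^2\}$. The energy is
\[
E_A[u]=\frac12\norm{\nabla_Au}_2^2-\frac1{p+1}\norm{u}_{p+1}^{p+1}+\frac12\int A_0|u|^2\,dx,
\]
and the \emph{trapping component} \cite{FV} is the real vector field
\[
(B_\tau)_k=\sum_{j=1}^n\frac{x_j}{|x|}(\partial_jA_k-\partial_kA_j).
\]

As in \cite{CMR}, the potentials are assumed to induce a \emph{satisfactory local theory}. By this we mean the properties that are used there. The problem \eqref{emNLS} has a maximal solution $u\in C(I;H^1_A)$, which conserves mass and energy. The norm $\norm{\nabla_Au(t)}_2$ is unbounded near any finite endpoint of $I$. If $|x|u_0\in L^2$, the variance stays finite and obeys the virial identity \eqref{virial}. For concrete classes of potentials, see \cite[Sections 2--3]{Garcia}.

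We prove \cite[Theorem 1.3]{CMR} in the following form.

\begin{thm}\label{main}
Let $n\ge3$, $0<s_c<1$ and $A_0=0$, and let $A\in L^2_{\loc}(\R^n;\R^n)$ induce a satisfactory local theory. Let $u_0\in H^1_A$ satisfy
\begin{equation}\label{energy}
E_A[u_0]\norm{u_0}_2^{2\sigma}<E[Q]\norm{Q}_2^{2\sigma}.
\end{equation}
\begin{itemize}
\item If the inequality
\begin{equation}\label{below}
\norm{\nabla_Au(t)}_2\norm{u_0}_2^{\sigma}<\norm{\nabla Q}_2\norm{Q}_2^{\sigma}
\end{equation}
holds at $t=0$, then $u$ is global and \eqref{below} holds for all $t\in\R$.
\item If the inequality
\begin{equation}\label{above}
\norm{\nabla_Au(t)}_2\norm{u_0}_2^{\sigma}>\norm{\nabla Q}_2\norm{Q}_2^{\sigma}
\end{equation}
holds at $t=0$, then it holds for all $t\in I$. If in addition $|x|u_0\in L^2$ and
\begin{equation}\label{small}
\norm{|x|^2B_\tau}_\infty\le C_\tau:=\frac{(n-2)(n(p-1)-4)}{8},
\end{equation}
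then $u$ blows up in finite time, both forward and backward.
\end{itemize}
\end{thm}

\begin{remark}
In \cite{CMR}, the conditions \eqref{energy}--\eqref{above} are written with both sides raised to the power $s_c$. Here, as there, the energy may have either sign.
\end{remark}

\begin{remark}
The constant given in \cite[Remark 1.7]{CMR} is the minimum of two numbers, one of which is half of the constant in \eqref{small}. We do not claim that \eqref{small} is optimal.
\end{remark}

The proof also applies with an electric potential. Write $g_-=\max\{-g,0\}$, and assume as in \cite{CMR} that there are $0\le a_0<1$ and $a_1\ge0$ such that, for all $f\in H^1_A$,
\begin{equation}\label{electric}
\int (A_0)_-|f|^2\,dx\le a_0\norm{\nabla_Af}_2^2,\qquad
\int|x|(\partial_rA_0)_-|f|^2\,dx\le a_1\norm{\nabla_Af}_2^2 .
\end{equation}
Set
\[
b_0=\frac2{n-2}\norm{|x|^2B_\tau}_\infty,\qquad
x_*=(1-a_0)^{\frac2{s_c(p-1)}}\norm{\nabla Q}_2^2\norm{Q}_2^{2\sigma}.
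\]

\begin{thm}\label{main2}
Let $n\ge3$ and $0<s_c<1$, and let $A,A_0$ satisfy \eqref{electric} and induce a satisfactory local theory. Let $u_0\in H^1_A$ satisfy
\begin{equation}\label{energy2}
E_A[u_0]\norm{u_0}_2^{2\sigma}<(1-a_0)^{1+\frac2{s_c(p-1)}}E[Q]\norm{Q}_2^{2\sigma}-\frac{2a_0+a_1}{n(p-1)}\,x_* .
\end{equation}
Then $\norm{\nabla_Au(t)}_2^2\norm{u_0}_2^{2\sigma}-x_*$ does not vanish on $I$, and so has a constant sign.
\begin{itemize}
\item If the sign is negative, then $u$ is global.
\item If the sign is positive, $|x|u_0\in L^2$, and
\begin{equation}\label{small2}
n(p-1)a_0+2a_1+4b_0<n(p-1)-4,
\end{equation}
then $u$ blows up in finite time, both forward and backward.
\end{itemize}
\end{thm}

\begin{remark}
With this choice of $b_0$, \cite[Theorem 1.9]{CMR} requires \eqref{energy2} with $2a_0+a_1+2b_0$ in the numerator. In Theorem \ref{main2}, the magnetic field does not lower the energy threshold.
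\end{remark}

Section \ref{S:prelim} states the standard facts that we use and fixes a normalization. Section \ref{S:lemmas} contains the bound for the trapping term. Theorem \ref{main} is deduced in Section \ref{S:proof}, and Theorem \ref{main2} in Section \ref{S:electric}.

\section{Preliminaries}\label{S:prelim}

Put $\theta=n(p-1)/4$. Since $0<s_c<1$ and $n\ge3$,
\[
1<\theta<\frac n{n-2}\le3 .
\]

\subsection{Gagliardo--Nirenberg and Hardy Inequalities}
Let $a\in L^2_{\loc}(\R^n;\R^n)$ be any potential and let $f\in H^1_a$. The diamagnetic inequality \cite[Theorem 7.21]{LL} states that $|f|\in H^1$ and $|\nabla|f||\le|\nabla_af|$ almost everywhere. Applying the sharp Gagliardo--Nirenberg inequality, in which $Q$ gives equality \cite{W}, and the classical Hardy inequality to $|f|$, we therefore have
\begin{gather}
\left(\frac{\norm{f}_{p+1}}{\norm{Q}_{p+1}}\right)^{p+1}\le
\left(\frac{\norm{\nabla_af}_2}{\norm{\nabla Q}_2}\right)^{2\theta}
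\left(\frac{\norm{f}_2}{\norm{Q}_2}\right)^{(p-1)(1-s_c)},\label{GN}\\
\frac{n-2}2\left\lVert\frac f{|x|}\right\rVert_2\le\norm{\nabla_af}_2 .\label{Hardy}
\end{gather}
The ground state satisfies the Pohozaev identity (see, e.g., \cite[Section 2]{DR})
\begin{equation}\label{Poh}
\frac{2\theta}{p+1}\norm{Q}_{p+1}^{p+1}=\norm{\nabla Q}_2^2,
\qquad\text{and hence}\qquad 2\theta E[Q]=(\theta-1)\norm{\nabla Q}_2^2 .
\end{equation}

\subsection{Virial Identity}
We denote the variance, the kinetic energy and the trapping term of $u=u(t)$ by
\[
V=\int|x|^2|u|^2\,dx,\qquad X=\norm{\nabla_Au}_2^2,\qquad
T=\im\int|x|\,u\,B_\tau\cdot\overline{\nabla_Au}\,dx .
\]
In this notation, the virial identity (\cite{FV}, and \cite{CCL,Garcia} for the nonlinear equation) reads
\begin{equation}\label{virial}
\frac18V''=2\theta E_A[u_0]-(\theta-1)X+T-\int\Big(\theta A_0+\frac12|x|\partial_rA_0\Big)|u|^2\,dx .
\end{equation}

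\subsection{Scale Invariance and Normalization}\label{S:scaling}
For $\lambda>0$, equation \eqref{emNLS} is invariant under
\[
(u,A,A_0)\mapsto\big(\lambda^{\frac2{p-1}}u(\lambda x,\lambda^2t),\ \lambda A(\lambda x),\ \lambda^2A_0(\lambda x)\big).
\]
This map multiplies $\norm{u}_2$ by $\lambda^{-s_c}$, multiplies $X$ and $E_A$ by $\lambda^{2(1-s_c)}$, and preserves $\norm{|x|^2B_\tau}_\infty$, $a_0$ and $a_1$. It thus preserves the hypotheses and conclusions of both theorems. Leaving aside the trivial case $u_0=0$, we may therefore give $\norm{u_0}_2$ any positive value. Changing $\omega$ rescales $Q$ in the same way, so we may also prescribe $\norm{\nabla Q}_2$. For Theorem \ref{main}, we choose
\begin{equation}\label{normal}
\norm{\nabla Q}_2=1,\qquad\norm{u_0}_2=\norm{Q}_2 .
\end{equation}
By \eqref{Poh}, the conditions \eqref{energy}, \eqref{below} and \eqref{above} then become, respectively,
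\[
2\theta E_A[u_0]<\theta-1,\qquad X<1,\qquad X>1 .
\]

\section{Main Lemmas}\label{S:lemmas}

In this section $t\in I$ is fixed and $u=u(t)$.

\begin{lemma}[Lower Bound for Every Potential]\label{L:lower}
Assume $A_0=0$, \eqref{energy} and \eqref{normal}. Then
\begin{equation}\label{key}
1+\theta(X-1)<\norm{\nabla_au}_2^{2\theta}\qquad
\text{for every $a\in L^2_{\loc}(\R^n;\R^n)$ with $u\in H^1_a$.}
\end{equation}
\end{lemma}

\begin{proof}
By the conservation laws, \eqref{GN} and \eqref{Poh},
\[
\theta-1>2\theta E_A[u]=\theta X-\frac{2\theta}{p+1}\norm{u}_{p+1}^{p+1}\ge\theta X-\norm{\nabla_au}_2^{2\theta}.\qedhere
\]
\end{proof}

\begin{lemma}[Bound for the Trapping Term]\label{L:trap}
Let $c>0$ and $\norm{|x|^2B_\tau}_\infty\le\frac{n-2}2\,c$. If \eqref{key} holds and $X>1$, then
\[
T\le c\,(X-1).
\]
\end{lemma}

\begin{proof}
Put $W=|x|B_\tau/c$. Since $|W|\le\frac{n-2}{2|x|}$ and $n\ge3$, we have $W\in L^2_{\loc}$, and $\norm{Wu}_2^2\le X$ by \eqref{Hardy}. Define $z\in(0,1)$ by $X=1/(1-z)$, so that
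\[
X-1=zX=z+z^2+z^3+\cdots .
\]
Suppose that $T/c>X-1$. For the potential $a=A+zW$ we have $\nabla_au=\nabla_Au+izWu\in L^2$, and
\[
\norm{\nabla_au}_2^2=X-2z\,\frac Tc+z^2\norm{Wu}_2^2\le X-2z^2X+z^2X=1+z .
\]
We insert this into \eqref{key}. As $s\mapsto(1+z)^s$ is convex and $0<\theta\le3$, we obtain
\[
X-1<\frac{(1+z)^\theta-1}{\theta}\le\frac{(1+z)^3-1}{3}=z+z^2+\frac{z^3}3<X-1,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

We normalize as in \eqref{normal}. Lemma \ref{L:lower} with $a=A$ gives $1+\theta(X-1)<X^\theta$ on $I$, so $X(t)$ never equals $1$. By continuity, $X-1$ has a constant sign on $I$. Thus each of \eqref{below} and \eqref{above} persists on $I$ if it holds at $t=0$.

\subsection{Global Existence}
If $X(0)<1$, then $\norm{\nabla_Au(t)}_2<1$ on $I$. Hence $I$ has no finite endpoint.

\subsection{Blow-Up}
Let $X(0)>1$ and $|x|u_0\in L^2$. Condition \eqref{small} is the hypothesis of Lemma \ref{L:trap} with $c=\theta-1$. That lemma and \eqref{virial} give, for all $t\in I$,
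\[
\frac18V''=2\theta E_A[u_0]-(\theta-1)X+T\le2\theta E_A[u_0]-(\theta-1)<0 .
\]
So $V''$ is bounded above by a negative constant. Since $V\ge0$, both endpoints of $I$ are finite, as in \cite{Glassey}. \qed

\section{Proof With the Electric Potential}\label{S:electric}

To prove Theorem \ref{main2}, we keep $\norm{\nabla Q}_2=1$ and rescale so that $\norm{u_0}_2^{2\sigma}=x_*$. The sign in the theorem is then the sign of $X-1$, and for $f=u(t)$ the last factor in \eqref{GN} equals $1-a_0$. Put
\[
c=\theta-1-\theta a_0-\frac{a_1}2=(1-a_0)(\theta-1)-\frac{2a_0+a_1}2 .
\]
By \eqref{Poh}, condition \eqref{energy2} reads $2\theta E_A[u_0]<c$. For every $a$ as in \eqref{key}, it follows from \eqref{electric}, \eqref{GN} and \eqref{Poh} that
\[
(1-a_0)\big(\theta X-\norm{\nabla_au}_2^{2\theta}\big)\le2\theta E_A[u]<c\le(1-a_0)(\theta-1).
\]
Hence \eqref{key} holds again. As in Section \ref{S:proof}, $X-1$ does not vanish on $I$, and $u$ is global if $X<1$.

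Now let $X>1$ and $|x|u_0\in L^2$. Condition \eqref{small2} reads $b_0<c$, so Lemma \ref{L:trap} applies with this $c$. Together with \eqref{virial} and \eqref{electric}, it gives
\[
\frac18V''\le2\theta E_A[u_0]-cX+T\le2\theta E_A[u_0]-c<0,
\]
and both endpoints of $I$ are finite. \qed

\end{document}
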